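\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}
\title[Coherence of polynomial rings]{Coherence of polynomial rings depends on the number of variables}
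\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a coherent commutative ring. By an example of Soublin, the polynomial ring $R[x]$ need not be coherent. An old question asks whether coherence of $R[x]$ forces coherence of the polynomial rings over $R$ in any finite number of variables. We show that it does not, and that no fixed number of variables is enough.

Let $k$ be a countable field and $n\geq 0$. We construct an integrally closed local $k$-domain $R$ of finite weak global dimension such that $R[x_1,\dots,x_r]$ is coherent if and only if $r\leq n$. The proof rests on a criterion, in terms of divisibility, for coherence of the symmetric algebra of a flat module of rank at most two.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour of coherence under polynomial extensions. We study it for symmetric algebras of flat modules. As a result we obtain a negative answer to a basic question on stably coherent rings.

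All rings will be commutative with a unity. A ring $R$ is \emph{coherent} if each of its finitely generated ideals is finitely presented. It is \emph{stably coherent} if $R[x_1,\dots,x_r]$ is coherent for every $r\geq0$. Outside the Noetherian setting, stable coherence takes the place of Hilbert's basis theorem, and it occurs in this capacity as a hypothesis in algebraic $K$-theory \cite{gersten}. (The facts on coherence that we need are collected in Section \ref{preliminaries}.)

Besides Noetherian rings, the stably coherent rings include von Neumann regular rings and, more generally, semihereditary rings \cite{raynaud_gruson,sabbagh}, as well as coherent rings of global dimension two \cite{greenberg_vasconcelos}. In the opposite direction, Soublin \cite{soublin} found a coherent ring $R$ such that $R[x]$ is not coherent. Alfonsi \cite{alfonsi} refined this example to a local domain of weak global dimension two.

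The positive results just listed hold for any number of variables, while in the counterexamples coherence is lost with the first variable. This has led to the following well-known question (see \cite{vasconcelos} and \cite[Chapter 7]{glaz} for the background).

\begin{question}\label{question}
Let $R$ be a ring such that $R[x]$ is coherent. Is $R[x,y]$ coherent? Equivalently, is every such ring stably coherent?
\end{question}

We are not aware of an earlier answer to this question. Here we show that the answer is negative and that coherence can be lost at any prescribed step. For every $n\geq 0$ and every countable field $k$ (finite fields included) we construct a $k$-domain $R$ such that
$$R[x_1,\dots,x_n]\ \text{ is coherent}\qquad\text{and}\qquad R[x_1,\dots,x_{n+1}]\ \text{ is not coherent.}$$
More precisely, for a non-zero finitely generated $k$-algebra $E$ the ring $R\otimes_k E$ is coherent exactly when $\dim E\leq n$ (Theorem \ref{main-theorem}). The ring $R$ is an ascending union of polynomial rings in $n+4$ variables over $k$, and a localization of $R$ gives a local example. The same threshold appears for Laurent polynomial rings and for monoid rings (Corollary \ref{monoid_rings}).

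Our ring is the symmetric algebra of a flat module of rank two over a polynomial ring. Homological properties and coherence of such algebras, mainly in rank one, were studied by Carrig \cite{carrig} and by Glaz \cite[Chapter 8]{glaz}. Over a finitely generated $k$-algebra we determine exactly which flat modules with fibres of dimension at most two have a coherent symmetric algebra (Theorem \ref{criterion}). The only obstruction is a pair of independent elements with infinitely many common prime divisors, counted with multiplicities, on the normalization of some subvariety of the base.

The plan of the proof resembles an argument of Korbel\'a\v{r} \cite[Section 4]{korbelar}, who studies divisibility by infinitely many primes in factors of the ring $\Z[\mathcal{C}]$, for an arbitrary submonoid $\mathcal{C}$ of a free commutative monoid of finite rank. He cuts the cone of $\mathcal{C}$ into relatively open faces and replaces the ring, on each face, by a finitely generated one. A relation found in that ring is brought back by multiplying it by one monomial \cite[Lemma 4.2]{korbelar}, and the other faces are handled by induction on the dimension \cite[Lemma 4.4]{korbelar}. In our setting the prime ideals of the base take the place of the faces, and the fibres are the finitely generated rings. The additional difficulty is that one multiplier has to serve for infinitely many relations at once. It is provided by Lemma \ref{denominator}.

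Two further ingredients are classical. The module in Section \ref{example} is modelled on Pontryagin's indecomposable torsion-free groups of rank two (see \cite{fuchs}). The failure of coherence is finally detected in a ring of the form $D+M$, of a kind treated by Brewer and Rutter \cite{brewer_rutter}.

Countability of $k$ is used only to construct the module. We do not know whether Question \ref{question} has a negative answer also for algebras over an uncountable field.

\section{Preliminaries}\label{preliminaries}

We write $\N$ for the set of positive integers and $\N_0=\N\cup\{0\}$. Throughout, $k$ is a field, and an \emph{affine algebra} is a finitely generated $k$-algebra. The residue field of a prime ideal $\fp$ is denoted by $\kappa(\fp)$.

For an affine domain $B$ let $\widetilde{B}$ be its integral closure in its field of fractions. We recall from \cite[Chapter 13]{eisenbud} that $\widetilde{B}$ is a finitely generated $B$-module, that $\dim B$ is the transcendence degree of $B$ over $k$, and that $\hgt(\fp)+\dim B/\fp=\dim B$ for every prime ideal $\fp$ of $B$.

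A module is \emph{coherent} if it is finitely generated and all its finitely generated submodules are finitely presented.

\begin{proposition}\cite[Chapter 2]{glaz}\label{basic}
Let $S$ be a ring.
\begin{enumerate}
\item[(i)] $S$ is coherent if and only if every $S$-linear map $S^r\to S$, $r\in\N$, has a finitely generated kernel. In this case the kernel of every $S$-linear map $S^s\to S^r$ and the intersection of any two finitely generated ideals are finitely generated.
\item[(ii)] An extension of a coherent $S$-module by a coherent $S$-module is coherent.
\item[(iii)] If $I$ is a finitely generated ideal of $S$, then $S/I$ is a coherent ring if and only if it is a coherent $S$-module.
\item[(iv)] If $S$ is coherent, then so is every localization of $S$ and every $S$-algebra that is finitely presented as an $S$-module.
\item[(v)] If some faithfully flat $S$-algebra is a coherent ring, then $S$ is coherent.
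\end{enumerate}
\end{proposition}

\begin{remark}
By Proposition \ref{basic}(iv), coherence passes to factors by finitely generated ideals. For every ring $R$ we thus have the implications
$$\cdots\ \Longrightarrow\ R[x_1,x_2]\ \text{coherent}\ \Longrightarrow\ R[x_1]\ \text{coherent}\ \Longrightarrow\ R\ \text{coherent}.$$
Soublin's example shows that the last of them cannot be reversed. We are going to show that none of them can.
\end{remark}

Let $F$ be a flat module over a ring $B$. For a $B$-algebra $C$ we put
$$F_C=C\otimes_B F\qquad\text{and}\qquad S_C=\Sym_C(F_C)=C\otimes_B\Sym_B(F).$$
The module $F$ will always be clear from the context. The ring $S_C$ is graded, with $C$ in degree $0$ and $F_C$ in degree $1$. A flat module is a direct limit of free modules \cite{lazard} and $\Sym$ commutes with direct limits. Hence $S_C$ is a flat $C$-module. The vector space $F_{\kappa(\fp)}$ is called the \emph{fibre} of $F$ at the prime ideal $\fp$ of $B$.

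Suppose that $B$ is a domain with the field of fractions $K$. The \emph{rank} of $F$ is $\dim_K F_K$. By flatness, $S_B\sub S_C\sub S_K$ for every ring $C$ between $B$ and $K$. Every element of $S_K$ can be multiplied into $S_B$ by a non-zero element of $B$. Since $S_K$ is a polynomial ring over $K$, the ring $S_B$ is a domain. If $F$ has rank two, then $F$ contains a linearly independent pair $y,z$, and for each such pair $S_K=K[y,z]$.

\section{Divisibility in symmetric algebras of flat modules}\label{divisibility}

In this section $C$ is an integrally closed Noetherian domain with the field of fractions $K$, and $X(C)$ is the set of its prime ideals of height one. For $\fP\in X(C)$ the ring $C_{\fP}$ is a discrete valuation ring, and we denote its normalized valuation by $v_{\fP}$.

We use the standard properties of these valuations \cite[Sections 11 and 12]{matsumura}. The ring $C$ is the intersection of the rings $C_{\fP}$ inside $K$. For $0\neq c\in K$ only finitely many values $v_{\fP}(c)$ are non-zero. For every $\fP\in X(C)$ and $j\in\Z$ there is $c\in K$ with $v_{\fP}(c)=j$ whose other values are all non-negative (the approximation theorem).

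Let $F$ be a flat $C$-module, let $\fP\in X(C)$, and let $\pi$ be a uniformizer of $V=C_{\fP}$. Then $S_K=S_V[1/\pi]$, and for $g\in S_K$ we set
$$w_{\fP}(g)=\sup\set{j\in\Z}{g\in\pi^jS_V}\in\Z\cup\{\infty\}.$$
The value $\infty$ may be attained at non-zero elements.

\begin{lemma}\label{valuations}
For $g,h\in S_K$ and $\fP\in X(C)$ the following holds.
\begin{enumerate}
\item[(i)] $w_{\fP}(gh)=w_{\fP}(g)+w_{\fP}(h)$.
\item[(ii)] $w_{\fP}(g)$ is the minimum of the values of $w_{\fP}$ on the homogeneous components of $g$, and $w_{\fP}$ agrees with $v_{\fP}$ on $K$.
\item[(iii)] $g\in S_C$ if and only if $w_{\mathfrak{Q}}(g)\geq0$ for all $\mathfrak{Q}\in X(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inequality $\geq$ is clear, and it settles the case when one of the values on the right is infinite. Otherwise write $g=\pi^ig'$ and $h=\pi^jh'$ with $g',h'\in S_V\setminus\pi S_V$. The ring $S_V/\pi S_V=S_{\kappa(\fP)}$ is a polynomial ring over a field, so it is a domain. Hence $g'h'\notin\pi S_V$ and $w_{\fP}(gh)=i+j$.

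(ii) Each $\pi^jS_V$ is a graded submodule of $S_K$, and its component of degree $0$ is $\pi^jV$.

(iii) Tensor the exact sequence
$$0\to C\to K\to\bigoplus_{\mathfrak{Q}\in X(C)}K/C_{\mathfrak{Q}}$$
with the flat $C$-module $S_C$. This shows that $S_C$ is the intersection of the rings $S_{C_{\mathfrak{Q}}}$ inside $S_K$.
\end{proof}

\begin{definition}\label{bounded}
Let $F$ be a flat $C$-module of rank two and let $y,z\in F$ be linearly independent. For $\fP\in X(C)$ put
$$e_{\fP}(y,z)=\min\{w_{\fP}(y),w_{\fP}(z)\}\in\N_0\cup\{\infty\}.$$
We say that $F$ has \emph{bounded divisibility} if $\sum_{\fP\in X(C)}e_{\fP}(y,z)<\infty$.
\end{definition}

The definition does not depend on the pair. Indeed, if $y',z'$ is another one, then $cy',cz'\in Cy+Cz$ for some $0\neq c\in C$. Therefore $e_{\fP}(y,z)\leq e_{\fP}(y',z')+v_{\fP}(c)$ for all $\fP$, and the two pairs can be interchanged.

\begin{lemma}\label{fibres}
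Let $F,y,z$ be as in Definition \ref{bounded} and let $\fP\in X(C)$.
\begin{enumerate}
\item[(i)] If $y$ or $z$ has a non-zero image in $F_{\kappa(\fP)}$, then $e_{\fP}(y,z)=0$.
\item[(ii)] If $F_{\kappa(\fP)}\neq0$, then $e_{\fP}(y,z)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $F_{\kappa(\fP)}=F_V/\pi F_V$. If $e_{\fP}(y,z)=\infty$, then $F_V$ contains $Ky+Kz=F_K$. Thus $F_V=F_K=\pi F_V$ and the fibre is zero. This proves (ii).
\end{proof}

\begin{lemma}\label{necessary}
Let $F$ be a flat $C$-module of rank two. If $S_C$ is coherent, then $F$ has bounded divisibility.
\end{lemma}
\begin{proof}
Let $y,z\in F$ be linearly independent. By Proposition \ref{basic}(i), the homogeneous ideal $I=yS_C\cap zS_C$ is finitely generated. It lies in $yzK[y,z]$, so its components of degree $0$ and $1$ vanish. Its component of degree $2$ is therefore a finitely generated $C$-module. This component equals $Jyz$, where
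$$J=\set{c\in K}{cy\in F,\ cz\in F}.$$
Hence $bJ\sub C$ for some $0\neq b\in C$.

Let $\fP\in X(C)$ and let $j\in\N_0$ satisfy $j\leq e_{\fP}(y,z)$. Choose $c\in K$ such that $v_{\fP}(c)=-j$ and all other values of $c$ are non-negative. By Lemma \ref{valuations}, we have $c\in J$. Thus $bc\in C$ and $j\leq v_{\fP}(b)$. It follows that $e_{\fP}(y,z)\leq v_{\fP}(b)$ for every $\fP$, and the sum of these numbers is finite.
\end{proof}

The next lemma is our counterpart of \cite[Lemma 4.2]{korbelar}. It leads from the finitely generated $K$-algebra $S_K$ back to the original ring, with a multiplier that does not depend on the element being multiplied.

\begin{lemma}\label{denominator}
Let $B$ be an affine domain with the field of fractions $K$ and let $C=\widetilde{B}$. Let $F$ be a flat $B$-module of rank two such that $F_C$ has bounded divisibility. Let $y,z\in F$ be linearly independent, and let $P\in B[y]$ and $Q\in B[z]$ be non-zero. Then there is $0\neq b\in B$ such that for every $g\in S_K$
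$$gP\in S_B\ \text{ and }\ gQ\in S_B\quad\Longrightarrow\quad bg\in S_B.$$
\end{lemma}
\begin{proof}
Let $\alpha y^i$ and $\beta z^j$ be the leading terms of $P$ and $Q$. Since $F_C$ has bounded divisibility, there is $0\neq c\in C$ with $v_{\fP}(c)\geq e_{\fP}(y,z)$ for all $\fP\in X(C)$. Put $a=\alpha\beta c^{i+j}\in C$.

Let $g\in S_K$ satisfy $gP,gQ\in S_B$, and let $\fP\in X(C)$. Suppose that $w_{\fP}(y)=e_{\fP}(y,z)$. By Lemma \ref{valuations}(i) and (ii),
$$w_{\fP}(P)\leq w_{\fP}(\alpha y^i)=v_{\fP}(\alpha)+i\,e_{\fP}(y,z)\leq v_{\fP}(a).$$
Consequently,
$$w_{\fP}(ag)\geq w_{\fP}(P)+w_{\fP}(g)=w_{\fP}(gP)\geq0.$$
In the remaining case we have $w_{\fP}(z)=e_{\fP}(y,z)$, and the same computation with $Q$ gives $w_{\fP}(ag)\geq0$. By Lemma \ref{valuations}(iii), we obtain $ag\in S_C$.

As $C$ is a finitely generated $B$-module, there is $0\neq\gamma\in B$ with $\gamma C\sub B$. From $S_C=C\cdot S_B$ we get $\gamma S_C\sub S_B$. So $b=\gamma a\in B$ has the required property.
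\end{proof}

\section{Symmetric algebras of modules with bounded divisibility are coherent}\label{coherence}

We first treat a single stratum, assuming that the smaller ones are already under control. We need the following theorem of Seshadri.

\begin{theorem}\cite{seshadri}\label{free}
Every finitely generated projective module over a polynomial ring in at most two variables over a field is free.
\end{theorem}

\begin{lemma}\label{step}
Let $B$ be an affine domain and let $F$ be a flat $B$-module of rank at most two. Assume that
\begin{enumerate}
\item[$\bullet$] the ring $S_B/bS_B$ is coherent for every $0\neq b\in B$, and
\item[$\bullet$] if $F$ has rank two, then $F_{\widetilde{B}}$ has bounded divisibility.
\end{enumerate}
Then the ring $S_B$ is coherent.
\end{lemma}
\begin{proof}
Let $K$ be the field of fractions of $B$. Put $S=S_B$ and $T=S_K$, so that $T$ is a polynomial ring in at most two variables over $K$. Let $\varphi:S^r\to S$ be an $S$-linear map with the kernel $Z$. We have to show that $Z$ is finitely generated. Since $S$ is a domain, we may assume that $\varphi\neq0$ and $r\geq2$.

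First, we describe the relations over $T$. The kernel of the induced map $\varphi_T:T^r\to T$ is $K\cdot Z$. The ring $T$ is Noetherian of global dimension at most two, so this kernel is finitely generated and projective. By Theorem \ref{free}, it is free, and its rank is $r-1$. After clearing denominators we may choose its basis inside $Z$. The basis vectors are the columns of an $r\times(r-1)$ matrix $\Psi$ over $S$, and the sequence
$$0\longrightarrow T^{r-1}\stackrel{\Psi}{\longrightarrow}T^r\stackrel{\varphi_T}{\longrightarrow}T$$
is exact.

Let $\fd$ be the ideal of $S$ generated by the minors of $\Psi$ of order $r-1$. Let $\mathfrak{r}$ be a prime ideal of $T$ of height at most one. Then $T_{\mathfrak{r}}$ is a field or a discrete valuation ring, so the image of $\varphi_T$ becomes free over $T_{\mathfrak{r}}$. Therefore $\Psi$ is a split injection over $T_{\mathfrak{r}}$, and one of its minors of order $r-1$ lies outside $\mathfrak{r}$. Thus the ideal $\fd T=K\cdot\fd$ is contained in no prime ideal of height at most one.

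Next, we claim that there is $0\neq b\in B$ such that
\begin{equation}\label{multiplier}
g\in T\ \text{ and }\ g\fd\sub S\quad\Longrightarrow\quad bg\in S.
\end{equation}
If $F$ has rank at most one, then $\dim T\leq1$ and $K\cdot\fd=T$. In this case $\fd$ contains a non-zero element $b$ of $B$, and (\ref{multiplier}) holds. If $F$ has rank two, choose linearly independent $y,z\in F$. Every prime ideal of $T=K[y,z]$ containing $\fd$ is maximal, so $T/\fd T$ has finite dimension over $K$. Hence $K\cdot\fd$ contains a non-zero polynomial in $y$ and a non-zero polynomial in $z$. Clearing denominators, we find non-zero elements $P\in\fd\cap B[y]$ and $Q\in\fd\cap B[z]$. Now (\ref{multiplier}) follows from Lemma \ref{denominator}.

Let $u\in Z$. Then $u=\Psi q$ for some $q\in T^{r-1}$. For every square submatrix $\Psi'$ of $\Psi$ of order $r-1$ we have $\Psi'q\in S^{r-1}$. Multiplying by the adjugate of $\Psi'$ gives $\det(\Psi')q\in S^{r-1}$. So (\ref{multiplier}) applies to each entry of $q$, and $bq\in S^{r-1}$. We have shown that
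\begin{equation}\label{inclusion}
bZ\sub\Psi(S^{r-1}).
\end{equation}

Finally, we pass to the smaller strata. Consider the $S$-module
$$W=\set{v\in S^{r-1}}{\Psi v\in bS^r}.$$
It contains $bS^{r-1}$, and $W/bS^{r-1}$ is the kernel of the map $(S/bS)^{r-1}\to(S/bS)^r$ given by $\Psi$. Since $S/bS$ is coherent, this kernel is finitely generated. Hence $W$ is finitely generated.

By (\ref{inclusion}), we have $bZ\sub\Psi(W)$. Conversely, let $v\in W$ and write $\Psi v=bu$ with $u\in S^r$. Then $b\varphi(u)=0$, so $u\in Z$. Therefore $\Psi(W)=bZ$, and the module $Z\cong bZ$ is finitely generated.
\end{proof}

\begin{theorem}\label{criterion}
Let $B$ be an affine algebra and let $F$ be a flat $B$-module all of whose fibres have dimension at most two. Then the following are equivalent.
\begin{enumerate}
\item[(i)] The ring $\Sym_B(F)$ is coherent.
\item[(ii)] For every prime ideal $\fp$ of $B$ with $\dim F_{\kappa(\fp)}=2$, the module $F_C$ over $C=\widetilde{B/\fp}$ has bounded divisibility.
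\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) The ring $C$ is a finitely presented $B$-module, so $S_C=C\otimes_BS_B$ is a finitely presented $S_B$-module. By Proposition \ref{basic}(iv), the ring $S_C$ is coherent, and Lemma \ref{necessary} applies.

(ii) $\Rightarrow$ (i) We start with an observation. For an ideal $I$ of $B$, the module $B/I$ has a finite filtration with factors of the form $B/\fp$, where the $\fp$ are prime ideals containing $I$. Since $S_B$ is flat over $B$, the $S_B$-module $S_{B/I}=S_B/IS_B$ has a filtration with the corresponding factors $S_{B/\fp}=S_B/\fp S_B$. All the ideals $IS_B$ and $\fp S_B$ are finitely generated. By Proposition \ref{basic}(ii) and (iii), we obtain:
\begin{enumerate}
\item[$(*)$] If $S_{B/\fp}$ is a coherent ring for every prime ideal $\fp\supseteq I$, then $S_{B/I}$ is a coherent ring.
\end{enumerate}

We now prove that $S_{B/\fp}$ is coherent for every prime ideal $\fp$, by induction on $\dim B/\fp$. Let $b\in B\setminus\fp$. Every prime ideal $\fp'$ containing $\fp+bB$ satisfies $\dim B/\fp'<\dim B/\fp$. (If $\dim B/\fp=0$, there is no such $\fp'$.) By the induction hypothesis and $(*)$, the ring
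$$S_{B/\fp}/bS_{B/\fp}=S_{B/(\fp+bB)}$$
is coherent. Together with (ii), this verifies the assumptions of Lemma \ref{step} for the domain $B/\fp$ and the module $F_{B/\fp}$. Hence $S_{B/\fp}$ is coherent.

It remains to apply $(*)$ with $I=0$.
\end{proof}

\section{Coherence of $R[x_1,\dots,x_n]$ does not imply stable coherence}\label{example}

From now on, $k$ is a countable field and $n\in\N_0$ is fixed. We put
$$A=k[t_0,t_1,\dots,t_{n+1}]\qquad\text{and}\qquad\fm=(t_0,t_1,\dots,t_{n+1}),$$
and we denote by $K$ the field of fractions of $A$.

We are going to construct a flat $A$-module whose fibre has dimension two only at the generic point and vanishes only at $\fm$. Coherence will then fail exactly when a variety dominating the base has a divisor lying over $\fm$, and this requires $n+1$ new variables.

\begin{lemma}\label{module}
There is an $A$-module $F$ that is the union of an ascending chain of free modules of rank two, and there are linearly independent $y,z\in F$, such that:
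\begin{enumerate}
\item[(i)] $F=\fm F$.
\item[(ii)] $\dim F_{\kappa(\fq)}=1$ for every prime ideal $\fq$ of $A$ other than $0$ and $\fm$.
\item[(iii)] For every prime ideal $\fq$ of $A$ of height at most one, $y$ or $z$ has a non-zero image in $F_{\kappa(\fq)}$.
\end{enumerate}
In particular, $F$ is flat of rank two.
\end{lemma}
\begin{proof}
The ring $A$ is countable and Noetherian, so it has countably many ideals. Let $b_1,b_2,\dots$ be a list of all non-zero elements of $A$, and let $\fq_1,\fq_2,\dots$ be a list of all prime ideals of $A$ other than $\fm$. We choose inductively irreducible polynomials $f_1,f_2,\ldots\in\fm$ such that
\begin{equation}\label{choice}
f_m\notin\fq_1\cup\dots\cup\fq_m\qquad\text{and}\qquad f_m\nmid f_ib_i\ \text{ for all } i<m.
\end{equation}
To see that this is possible, note that (\ref{choice}) asks the irreducible polynomial $f_m$ to avoid finitely many prime ideals. None of them contains $\fm$, because $\fm$ is maximal and $\hgt(\fm)\geq2$. By prime avoidance, some non-zero element of $\fm$ lies in none of them. We take for $f_m$ an irreducible factor of this element that belongs to $\fm$.

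Let $y=y_0$, $z=z_0$ be a basis of a two-dimensional vector space over $K$. Define further bases $y_m,z_m$ for $m\in\N$ by the equations
\begin{equation}\label{recursion}
z_{m-1}=f_mz_m\qquad\text{and}\qquad y_{m-1}=z_m+f_mb_my_m.
\end{equation}
The free modules $F_m=Ay_m\oplus Az_m$ form an ascending chain. Let $F$ be their union.

(i) The first equation in (\ref{recursion}) shows that every $z_m$ lies in $\fm F$. The second one then shows the same for every $y_m$.

(ii) Put $L=\bigcup_mAz_m\sub F$. The module $F/L$ is the direct limit of the modules $F_m/Az_m\cong A$, where the $m$-th transition map is the multiplication by $f_mb_m$. Every non-zero element of $A$ occurs among the $b_m$, so
$$F/L\cong\bigcup_{m\in\N}\frac{1}{f_1b_1\cdots f_mb_m}A=K.$$
As $K$ is flat over $A$, the sequence $0\to L\to F\to K\to0$ stays exact after tensoring with $\kappa(\fq)$. For $\fq\neq0$ we have $\kappa(\fq)\otimes_AK=0$, and thus $F_{\kappa(\fq)}=\kappa(\fq)\otimes_AL$. This is the direct limit of the sequence
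$$\kappa(\fq)\stackrel{f_1}{\longrightarrow}\kappa(\fq)\stackrel{f_2}{\longrightarrow}\kappa(\fq)\stackrel{f_3}{\longrightarrow}\cdots.$$
We conclude:
\begin{enumerate}
\item[$(**)$] If $\fq\neq0$ and $f_j\notin\fq$ for all $j>m$, then the image of $z_m$ is a basis of $F_{\kappa(\fq)}$.
\end{enumerate}
By (\ref{choice}), a prime ideal $\fq\neq\fm$ contains only finitely many of the $f_j$. This proves (ii).

(iii) The case $\fq=0$ is clear, so let $\hgt(\fq)=1$. If $\fq$ contains no $f_j$, then the image of $z=z_0$ is non-zero by $(**)$.

Otherwise $\fq=f_mA$ for some $m\in\N$. For $i<m$, the matrix expressing $y_{i-1},z_{i-1}$ in terms of $y_i,z_i$ has the determinant $f_i^2b_i$. By (\ref{choice}), this determinant is not in $\fq$. Hence the images of $y,z$ span the same subspace of $F_{\kappa(\fq)}$ as the images of $y_{m-1},z_{m-1}$. By (\ref{recursion}), the elements $y_{m-1}$ and $z_m$ have the same image. This image is non-zero by $(**)$, because the irreducible polynomials $f_j$ are pairwise non-associated. So the images of $y$ and $z$ cannot both vanish.
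\end{proof}

\begin{remark}
The direct sum $K\oplus L$ has fibres of the same dimensions as $F$, but it would not serve our purpose. Its elements $(1,0)$ and $(0,1)$ are both divisible by every $f_m$. By Lemma \ref{necessary}, its symmetric algebra is not even coherent. The summand $z_m$ in (\ref{recursion}) removes these common divisors.
\end{remark}

We fix $F$, $y$ and $z$ as in Lemma \ref{module} and set
$$R=\Sym_A(F)\qquad\text{and}\qquad\fM=\fm R.$$
By Lemma \ref{module}(i), we have $R/\fM=\Sym_k(F/\fm F)=k$. So $\fM$ is a maximal ideal of $R$.

\begin{proposition}\label{positive}
If $E$ is a non-zero affine algebra with $\dim E\leq n$, then the ring $R\otimes_kE$ is coherent.
\end{proposition}
\begin{proof}
Put $B=A\otimes_kE$, so that $R\otimes_kE=\Sym_B(F_B)$. The fibre of $F_B$ at a prime ideal $\fp$ of $B$ arises from the fibre of $F$ at $\fp\cap A$ by a field extension. By Lemma \ref{module}, its dimension is at most two, and it equals two only if $\fp\cap A=0$. Fix such a prime ideal $\fp$ and put $C=\widetilde{B/\fp}$. By Theorem \ref{criterion}, it is enough to show that $F_C$ has bounded divisibility.

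The affine domain $C$ contains $A$. Hence $\dim C\geq n+2$, and $y,z$ remain linearly independent in $F_C$.Let $\fP\in X(C)$ and $\fq=\fP\cap A$. We have $\dim C/\fP=\dim C-1\geq n+1$. If $\fq=\fm$, then $C/\fP$ is a finitely generated module over $B/\fm B=E$, which gives $\dim C/\fP\leq n$, a contradiction. Thus $\fq\neq\fm$ and
$$F_{\kappa(\fP)}=\kappa(\fP)\otimes_{\kappa(\fq)}F_{\kappa(\fq)}\neq0.$$
By Lemma \ref{fibres}(ii), all the numbers $e_{\fP}(y,z)$ are finite.

It remains to show that almost all of them are zero. By generic freeness \cite[Theorem 24.1]{matsumura}, there is $0\neq a\in A$ such that $C[1/a]$ is a free module over $A[1/a]$. Only finitely many $\fP\in X(C)$ contain $a$. For every other $\fP$, the going-down property of flat extensions gives $\hgt(\fq)\leq\hgt(\fP)=1$. By Lemma \ref{module}(iii), $y$ or $z$ has a non-zero image in $F_{\kappa(\fq)}$, and therefore also in $F_{\kappa(\fP)}$. By Lemma \ref{fibres}(i), we get $e_{\fP}(y,z)=0$.
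\end{proof}

\begin{proposition}\label{negative}
Let $k'=k(x_1,\dots,x_{n+1})$ be the field of rational functions in $n+1$ variables. Then the ring $R_{\fM}\otimes_kk'$ is not coherent.
\end{proposition}
\begin{proof}
Let $I$ be the ideal of $A\otimes_kk'$ generated by the elements $t_i-x_it_0$ for $i=1,\dots,n+1$. Then $B=(A\otimes_kk')/I$ is the polynomial ring $k'[t_0]$. The map $A\to B$ is injective, and it identifies $K$ with the field of fractions of $B$ in such a way that $x_i=t_i/t_0$.

Let $V$ be the localization of $B$ at $t_0B$. This is a discrete valuation ring with $\fm V=t_0V$. By Lemma \ref{module}(i), we have $F_V=t_0F_V$. Since $V[1/t_0]=K$, it follows that $F_V=Ky\oplus Kz$ and
$$S_V=V+(y,z)K[y,z].$$
The ideal $t_0S_V$ is maximal, with the residue field $k'$. Let $\Lambda$ be the localization of $S_V$ at this ideal.

Put $J=yS_V\cap zS_V$. Unique factorization in $K[y,z]$ gives $J\sub yzK[y,z]$. The opposite inclusion holds because $S_V$ contains $yK[y,z]$ and $zK[y,z]$. Hence $J=yzK[y,z]=t_0J$. The non-zero ideal $J\Lambda=y\Lambda\cap z\Lambda$ of the local domain $\Lambda$ thus satisfies $J\Lambda=t_0J\Lambda$. By Nakayama's lemma it is not finitely generated, so $\Lambda$ is not coherent.

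The ring $\Lambda$ is a localization of $S_B=(R\otimes_kk')/I(R\otimes_kk')$. The preimage in $R$ of the maximal ideal of $\Lambda$ contains $\fm$, so it equals $\fM$. Therefore $\Lambda$ is also a localization of the factor of $R_{\fM}\otimes_kk'$ by the finitely generated ideal $I(R_{\fM}\otimes_kk')$. By Proposition \ref{basic}(iv), the ring $R_{\fM}\otimes_kk'$ is not coherent.
\end{proof}

The two propositions combine to give the main result.

\begin{theorem}\label{main-theorem}
Let $k$ be a countable field and $n\in\N_0$. Let $R'$ be either the ring $R$ constructed above or the local ring $R_{\fM}$. Then:
\begin{enumerate}
\item[(i)] $R'$ is a countable integrally closed domain of weak global dimension at most $n+4$.
\item[(ii)] For a non-zero affine algebra $E$, the ring $R'\otimes_kE$ is coherent if and only if $\dim E\leq n$.
\item[(iii)] The polynomial ring $R'[x_1,\dots,x_r]$ is coherent if and only if $r\leq n$.
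\end{enumerate}
\end{theorem}
\begin{proof}
(i) The ring $R$ is the ascending union of the rings $R_m=A[y_m,z_m]$, each of which is a polynomial ring in $n+4$ variables over $k$. Hence $R$ is a countable integrally closed domain. For $R$-modules $M,N$ and $i>n+4$ we have
$$\mathrm{Tor}^R_i(M,N)=\varinjlim_m\mathrm{Tor}^{R_m}_i(M,N)=0.$$
All these properties pass to $R_{\fM}$.

(ii) If $\dim E\leq n$, then $R\otimes_kE$ is coherent by Proposition \ref{positive}, and so is its localization $R_{\fM}\otimes_kE$.

Let $\dim E\geq n+1$ and suppose that $R'\otimes_kE$ is coherent. Choose a prime ideal $\fp$ of $E$ with $\dim E/\fp\geq n+1$. The ring $R_{\fM}\otimes_k\kappa(\fp)$ is a localization of a factor of $R'\otimes_kE$ by a finitely generated ideal, so it is coherent. The field $\kappa(\fp)$ contains a copy of $k'=k(x_1,\dots,x_{n+1})$, and $R_{\fM}\otimes_k\kappa(\fp)$ is faithfully flat over $R_{\fM}\otimes_kk'$. By Proposition \ref{basic}(v), the latter ring is coherent. This contradicts Proposition \ref{negative}.

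(iii) Apply (ii) to $E=k[x_1,\dots,x_r]$.
\end{proof}

\begin{corollary}\label{monoid_rings}
Let $R'$ be as in Theorem \ref{main-theorem} and let $\mathcal{C}$ be a finitely generated submonoid of a free abelian group. Then the monoid ring $R'[\mathcal{C}]$ is coherent if and only if the group generated by $\mathcal{C}$ has rank at most $n$. In particular, $R'[x_1^{\pm1},\dots,x_r^{\pm1}]$ is coherent if and only if $r\leq n$.
\end{corollary}
\begin{proof}
We have $R'[\mathcal{C}]=R'\otimes_kk[\mathcal{C}]$, and $k[\mathcal{C}]$ is an affine domain whose dimension is the rank of the group generated by $\mathcal{C}$. Now use Theorem \ref{main-theorem}(ii).
\end{proof}

For $n=1$, Theorem \ref{main-theorem} gives a local domain whose polynomial ring in one variable is coherent and whose polynomial ring in two variables is not. The answer to Question \ref{question} is thus negative in every characteristic.

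\end{document}
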